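\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Os}{O^{*}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Upper bound theorem for flag Eulerian complexes of odd and even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among flag Eulerian complexes of dimension $d-1$ with
$n\geq d^{C}$ vertices, where $C$ is an absolute constant, the $f$-, $h$-,
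$g$- and $\gamma$-numbers are maximized by the balanced join of cycles,
suspended when $d$ is odd. We find all maximizers and prove stability. In this
range of $n$ this settles the flag upper bound conjecture for even-dimensional
spheres. For odd-dimensional manifolds it replaces a threshold of tower type by
a polynomial one.
\end{abstract}

\maketitle

\section{Introduction}

How many faces can a triangulated sphere of given dimension with $n$ vertices
have? Stanley's upper bound theorem~\cite{StanleyUBT} answers this question,
and Klee~\cite{KleeUBT} had earlier proved the same bound for all Eulerian
complexes in which $n$ exceeds a polynomial in the dimension. In this paper we
prove the flag analogue of Klee's theorem.

A simplicial complex is \emph{flag} if its faces are exactly the cliques of its
$1$-skeleton. The study of face numbers of flag spheres grew out of the
Charney--Davis conjecture~\cite{CD}. Gal~\cite{Gal} encoded these numbers in
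the $\gamma$-vector and conjectured that it is non-negative. Nevo and
Petersen~\cite[Conjecture 6.3]{NP} conjectured that it is even the $f$-vector
of a balanced complex. This would imply that the following spheres have the
most faces.

Throughout, $d\geq4$, $r=\lfloor d/2\rfloor$ and $n\geq2d$. For even $d$ let
$\J(d,n)$ be the $n$-vertex join of $r$ cycles whose lengths differ by at most
one. For odd $d$ let $\J(d,n)$ be the suspension of $\J(d-1,n-2)$. More
generally, let $\cJ(d,n)$ be the family of $n$-vertex joins $M_1*\cdots*M_r$ of
flag Eulerian complexes such that
\begin{itemize}
\item all $M_i$ have dimension $1$, except that $\dim M_1=2$ when $d$ is odd, and
\item the numbers $f_0(M_i)-2\dim M_i$ differ by at most one.
\end{itemize}
Here $f_i$ counts the faces of dimension $i$. If such a join is a homology
manifold then its factors, being links, are spheres. So for even $d$ the only
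homology manifold in $\cJ(d,n)$ is $\J(d,n)$, while for odd $d$ the factor
$M_1$ can be any flag $2$-sphere of the right size.

Following Adamaszek and Hladk\'y~\cite{AH}, we call
$F=c_\ell f_\ell+\cdots+c_0f_0+c_{-1}$, with real $c_i$ and $c_\ell>0$, a
\emph{face function in dimension $\ell$}. We let $\|F\|$ be the maximum of $1$
and the numbers $|c_i/c_\ell|^{1/(\ell-i)}$, $1\leq i<\ell$.

\begin{thm}[Main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\geq4$, let
$F$ be a face function in dimension $\ell$, where $1\leq\ell\leq r-1$, and let
$M$ be a flag Eulerian complex of dimension $d-1$ with $n\geq d^{C}\|F\|$
vertices. Then
\[
F(M)\leq F(\J(d,n)),
\]
with equality if and only if $M\in\cJ(d,n)$.
\end{thm}

Homology spheres and odd-dimensional homology manifolds are Eulerian, so the
theorem applies to them. For the classical vectors we obtain the following.

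\begin{cor}\label{cor:vectors}
Every flag Eulerian complex $M$ of dimension $d-1$ with $n\geq d^{C}$ vertices
satisfies
\begin{align*}
f_i(M)&\leq f_i(\J(d,n)) &&\text{for } 1\leq i\leq d-1,\\
h_i(M)&\leq h_i(\J(d,n)) &&\text{for } 2\leq i\leq d-2,\\
g_i(M)&\leq g_i(\J(d,n)) &&\text{for } 2\leq i\leq r,\\
\gamma_i(M)&\leq \gamma_i(\J(d,n)) &&\text{for } 2\leq i\leq r.
\end{align*}
Each of these inequalities is strict unless $M\in\cJ(d,n)$.
\end{cor}

The proof also describes the complexes which come close to the bound.

\begin{thm}\label{thm:stability}
Let $M$ be a flag Eulerian complex of dimension $d-1$ with $n\geq d^{C}$
vertices. Suppose that for some $2\leq k\leq r$
\begin{equation}\label{eq:almost}
\gamma_k(M)\geq\gamma_k(\J(d,n))-\frac1{200}\binom{r-2}{k-2}\Big(\frac nr\Big)^{k-1}.
\end{equation}
Then $\gamma(M)$ is the $f$-vector of an $r$-colorable simplicial complex. If,
in addition, $d$ is even and $M$ is a homology manifold, then $M$ is a join of
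$r$ cycles.
\end{thm}

In the last assertion $\frac1{200}$ cannot be replaced by a number larger than
$1$, as one sees by subdividing an edge between two factors of $\J(d,n-1)$.

We do not prove the exact upper bound for $n<d^C$. In that range we have an
approximate version for spheres, whose relative error in the number of vertices
tends to zero as $n/d\to\infty$, uniformly in $d$.

\begin{thm}\label{thm:alln}
There is an absolute constant $C'$ such that every flag homology $(d-1)$-sphere
$M$ with $n$ vertices satisfies $h_i(M)\leq h_i(\J(d,n'))$ and
$f_i(M)\leq f_i(\J(d,n'))$ for all $i$ and all
$n'\geq n+C'\sqrt{nd}\,\log(n/d)$.
\end{thm}

The closest earlier result is that of Adamaszek and Hladk\'y~\cite{AH}. They
proved Theorem~\ref{thm:main} and Corollary~\ref{cor:vectors} for homology
manifolds of odd dimension, with $n$ above a threshold of tower type which comes
from the Removal lemma. They posed the case of even-dimensional spheres as
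\cite[Conjecture 18]{AH}, and the maximizers were predicted by Zheng, see
\cite[Section 5]{ZhengSurvey}. To our knowledge that conjecture was open in every
even dimension greater than $4$, even for $f_1$ and large $n$.

With no restriction on $n$, the bounds on the $f$-vector are known for spheres
of dimension at most $4$ by Gal~\cite{Gal}, and for Eulerian complexes of
dimension $3$ and homology manifolds of dimension $5$ by
Zheng~\cite{Zheng35,Zheng5}. They are also known for the classes in which the
Nevo--Petersen conjecture has been verified, see~\cite{Aisbett,NPT,Volodin}.
Stability for large $3$-manifolds was proved in~\cite{AHdense}. In higher odd
dimensions it was conjectured in \cite[Section 5]{AH} and
\cite[Section 3]{Zheng5}, and the latter paper treats the number of facets in
dimensions $3$ and $5$.

\section{Preliminaries}

A simplicial complex $M$ of dimension $d-1$ is \emph{Eulerian} if it is pure and
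the link of each face $\sigma$, including $\sigma=\emptyset$, has the Euler
characteristic of $S^{d-1-|\sigma|}$. Links and joins of Eulerian complexes are
Eulerian. The $h$-polynomial of $M$ is
\[
h(M)=\sum_{i=0}^dh_ix^i=\sum_{\sigma\in M}x^{|\sigma|}(1-x)^{d-|\sigma|},
\]
and $g_i=h_i-h_{i-1}$. Eulerian complexes satisfy the Dehn--Sommerville
equations $h_i=h_{d-i}$~\cite{KleeDS}, so the identity
$h(M)=\sum_{i=0}^r\gamma_ix^i(1+x)^{d-2i}$ defines the numbers $\gamma_i$. We
have $\gamma_1=n-2d$, and $\sum\gamma_ix^i$ is multiplicative under joins. A
complex is \emph{$r$-colorable} if its $1$-skeleton is.

We will work with graphs. Let $e_k=e_k(G)$ be the number of $k$-vertex cliques
of $G$. For a clique $\tau$, the link $\lk(\tau)$ is the subgraph induced by the
common neighbors of $\tau$, and $|\lk(\tau)|$ is its number of vertices. Every
vertex counts as a non-neighbor of itself. We call $G$ \emph{$d$-Eulerian} if
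its clique complex is Eulerian of dimension $d-1$, and we then identify $G$ with
that complex. The definitions give
\[
\sum_ke_kx^k=\sum_{i=0}^r\gamma_ix^i(1+x)^i(1+2x)^{d-2i}.
\]
Hence
\begin{equation}\label{eq:egamma}
\begin{gathered}
e_k=\sum_{i\leq\min(k,r)}w_{k,i}\gamma_i,\qquad\text{where}\\
w_{k,k}=1,\qquad w_{k,k-1}=2d-3k+3,\qquad 0\leq w_{k,i}\leq(2d)^{k-i}.
\end{gathered}
\end{equation}

Let $T_r(m)$ be the $r$-partite Tur\'an graph on $m$ vertices, and put
$t_k=e_k(T_r(n-2d))$. By multiplicativity, every member of $\cJ(d,n)$ has
$\gamma_k=t_k$. We measure the distance from the bound by
\[
\delta_k=1-\gamma_k(G)/t_k .
\]
Theorem~\ref{thm:main} and Corollary~\ref{cor:vectors} will follow from the next
statement.

\begin{thm}[Main theorem, graph formulation]\label{thm:graph}
There are absolute constants $c$ and $C$ such that every $d$-Eulerian graph $G$
with $d\geq4$ and $n\geq d^C$ vertices satisfies
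\[
0\leq\delta_j\leq d^{c}\delta_k\qquad\text{for }2\leq j\leq k\leq r.
\]
If $\delta_k=0$ for some $2\leq k\leq r$ then $G\in\cJ(d,n)$.
\end{thm}

\subsection{Properties of flag Eulerian complexes}

The link of a clique $\tau$ in a $d$-Eulerian graph is $(d-|\tau|)$-Eulerian. We
will apply the following elementary facts to such links.

\begin{lem}\label{lem:basic}
Let $G$ be an $s$-Eulerian graph with $m$ vertices, where $s\geq1$.
\begin{enumerate}[label=(\alph*)]
\item\label{b:flip} For each $s$-clique $\sigma$ and each $v\in\sigma$, exactly
one vertex $v'\notin\sigma$ is adjacent to all of $\sigma\setminus\{v\}$. It is
not adjacent to $v$. The vertices $v'$ are distinct, so $m\geq2s$.
\item\label{b:avoid} For every $X\subseteq V(G)$ there is an $s$-clique $\sigma$
with $2|\sigma\cap X|\leq|X|$.
\item\label{b:small} If $s=2$ then $e_2=m$, and if $s=3$ then $e_2=3m-6$. In
both cases every independent set has at most $3m/4$ vertices.
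\end{enumerate}
\end{lem}

\begin{proof}
Part~\ref{b:flip} holds because a $1$-Eulerian graph consists of two isolated
vertices. For~\ref{b:avoid}, choose $\sigma$ to minimize $|\sigma\cap X|$. Then
$v'\in X$ for each $v\in\sigma\cap X$. For~\ref{b:small}, note that $G$ is
$2$-regular if $s=2$. If $s=3$ then $m-e_2+e_3=2$ and $3e_3=2e_2$, and all
degrees are at least $4$ by~\ref{b:flip} applied to the vertex links.
\end{proof}

\subsection{Extremal graph theory}

We use Goodarzi's description~\cite[Theorem 1.1]{Goodarzi} of the convex hull of
the $f$-vectors of $r$-colorable complexes on $m$ vertices: it is generated by
the truncations of the clique vector of $T_r(m)$. This has the following
immediate consequence.

\begin{thm}[Goodarzi]\label{thm:goodarzi}
Suppose an $r$-colorable complex on $m\geq r$ vertices has $\phi_k$ faces of
cardinality $k$. Then
\[
1=\frac{\phi_1}{e_1(T_r(m))}\geq\frac{\phi_2}{e_2(T_r(m))}\geq\cdots\geq\frac{\phi_r}{e_r(T_r(m))}.
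\]
\end{thm}

We also need the inequality of Moon and Moser~\cite{MM}, together with its error
term. For an $n$-vertex graph and $j\geq1$ with $e_j>0$ put
\[
a_j=\frac{(j+1)e_{j+1}}{e_j},\qquad u_j=\frac{n-a_j}{j}.
\]
Thus $a_j$ is the average of $|\lk(Q)|$ over the $j$-cliques $Q$. Let $b(Q)$ be
the number of vertices with at least two non-neighbors in $Q$.

\begin{lem}\label{lem:MM}
If $j\geq2$ and $e_j>0$ then the average of $b(Q)$ over all $j$-cliques is at
most $j(j-1)(u_{j-1}-u_j)$. In particular $u_{j-1}\geq u_j$.
\end{lem}

\begin{proof}
For a $j$-clique $Q$ we have
$\sum_{q\in Q}|\lk(Q\setminus\{q\})|=n+(j-1)|\lk(Q)|-b(Q)$. The average of the
left side is $e_j^{-1}\sum_{|\tau|=j-1}|\lk(\tau)|^2$, which is at least
$ja_{j-1}$ by the Cauchy--Schwarz inequality. So the average of $b(Q)$ is at
most $n+(j-1)a_j-ja_{j-1}=j(j-1)(u_{j-1}-u_j)$.
\end{proof}

From now on we write
\[
L=\frac nr,\qquad B_k=\binom rkL^k,\qquad y_k=\frac{e_k}{B_k}\qquad(0\leq k\leq r).
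\]
Then $y_0=y_1=1$, we have $B_i\leq(r/L)^{k-i}B_k$ for $i\leq k\leq r$, and
\begin{equation}\label{eq:ratio}
\frac{y_{j+1}}{y_j}=1+\frac{j(L-u_j)}{(r-j)L}\qquad(1\leq j<r).
\end{equation}

\subsection{Outline of the proof of Theorem~\ref{thm:graph}}

As in~\cite{AH}, we compare $G$ with the Tur\'an graph. The argument there
relies on the parts inducing graphs of maximum degree $2$. For odd $d$ this
fails already for the maximizers, where one part is an arbitrary flag
$2$-sphere. We therefore look for the following configuration.

\begin{defn}
A \emph{splitting clique} is a clique of size $2r$, partitioned into pairs
$\pi_1,\ldots,\pi_r$, such that no vertex of $G$ has non-neighbors in two
different pairs.
\end{defn}

A single splitting clique yields an explicit $r$-colorable complex whose
$f$-vector is $\gamma(G)$. This step is exact and holds for every $n$. To find
such a clique we count $k$-cliques and $(r+1)$-cliques to second order. The
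Dehn--Sommerville equations bound the number of $(r+1)$-cliques, and under
\eqref{eq:almost} this forces most pairs between the parts to be edges. A random
choice of one edge in each part then gives a splitting clique.

\subsection{Organisation of the paper}

Section~\ref{sec:split} treats graphs with a splitting clique, and
Section~\ref{sec:almost} shows that almost extremal graphs have one. The
theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:conj} discusses
what remains open.

\section{Graphs with a splitting clique}\label{sec:split}

In this section $G$ is a $d$-Eulerian graph with any number $n$ of vertices, and
$\rho=\pi_1\cup\cdots\cup\pi_r$ is a splitting clique. Let $V_i\supseteq\pi_i$
be the set of vertices with a non-neighbor in $\pi_i$. The sets $V_i$ and the
vertex set of $\lk(\rho)$ partition $V(G)$. The link $\lk(\rho)$ is empty if $d$
is even, and consists of two non-adjacent vertices $a,a'$ if $d$ is odd.

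Part~\ref{s:manifold} of the next lemma is essentially
\cite[Lemma 5.6]{Zheng35}.

\begin{lem}\label{lem:join}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{s:equal} If $\gamma_2(G)=t_2$ then $G\in\cJ(d,n)$.
\item\label{s:manifold} If $d$ is even and $G$ is a homology manifold then $G$
is a join of $r$ cycles.
\end{enumerate}
\end{lem}

\begin{proof}
The graph $G_i=\lk(\rho\setminus\pi_i)$ is induced by $V_i$ together with
$\lk(\rho)$. By Lemma~\ref{lem:basic} we have $|V_i|\geq4$, and $G_i$ has
$|V_i|$ edges if $d$ is even and $3|V_i|$ edges if $d$ is odd. Let $\mu$ be the
number of non-adjacent pairs with ends in two different sets $V_i$. Then $G$ has
exactly $\mu$ fewer edges than the join of cycles of lengths
$|V_1|,\ldots,|V_r|$, suspended if $d$ is odd. Hence
\[
\gamma_2(G)=\sum_{i<j}(|V_i|-4)(|V_j|-4)-\mu,\qquad\text{where }\sum_i(|V_i|-4)=n-2d .
\]
If $\gamma_2(G)=t_2$ then $\mu=0$ and the numbers $|V_i|$ differ by at most one.
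For even $d$ this proves~\ref{s:equal}.

For odd $d$ at most one $V_i$ contains a triangle, since $G$ has no clique of
size $2r+2$. Say $V_2,\ldots,V_r$ are triangle-free, and let $i\geq2$. Each
vertex of $V_i$ lies in a triangle of $G_i$, hence in an edge inside $V_i$. This
edge lies in two triangles of $G_i$, whose third vertices must be $a$ and $a'$.
So $V_i$ is completely joined to $\{a,a'\}$, and $G[V_i]$, being the link of $a$
in $G_i$, is $2$-Eulerian. Thus $G=G_1*G[V_2]*\cdots*G[V_r]\in\cJ(d,n)$.

In~\ref{s:manifold} each $G_i$ is a cycle and $G\subseteq G_1*\cdots*G_r$. In
both graphs every $(d-1)$-clique lies in exactly two $d$-cliques. Any two
$d$-cliques of the join are connected by a sequence of $d$-cliques in which
consecutive ones share $d-1$ vertices. So all of them lie in $G$.
\end{proof}

The next proof starts from the expansion into Stanley's local
$h$-polynomials~\cite{StanleyLocal} which Athanasiadis~\cite{Ath} found for flag
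spheres. We derive the identities we need directly, for Eulerian complexes.

\begin{lem}\label{lem:colored}
There is an $r$-colorable simplicial complex with exactly $\gamma_k(G)$ faces of
cardinality $k$, for each $0\leq k\leq r$.
\end{lem}

\begin{proof}
If $d$ is even we replace $G$ by its suspension, which preserves $r$, $\gamma$
and the splitting clique. So let $d=2r+1$ and $\sigma=\rho\cup\{a\}$.

For $w\notin\sigma$ let $S(w)$ be the set of non-neighbors of $w$ in $\sigma$.
Then $S(a')=\{a\}$, and for $w\in V_i\setminus\sigma$ the set $S(w)$ meets
$\pi_i$ and lies in $\pi_i\cup\{a\}$. Below, $\tau$ always denotes a clique
disjoint from $\sigma$, possibly empty. Put
\[
S(\tau)=\bigcup_{w\in\tau}S(w),\qquad\ex(\tau)=|S(\tau)|-|\tau| .
\]
As $\tau\cup(\sigma\setminus S(\tau))$ is a clique, $\ex(\tau)\geq0$.

For $A\subseteq\sigma$ the graph $G_A=\lk(\sigma\setminus A)$ is $|A|$-Eulerian.
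Its cliques are the unions of some $\tau$ satisfying $S(\tau)\subseteq A$ with a
subset of $A\setminus S(\tau)$. Therefore
$h(G_A)=\sum_{S(\tau)\subseteq A}x^{|\tau|}(1-x)^{\ex(\tau)}$. Define
\begin{equation}\label{eq:local}
\begin{split}
\ell_A&=\sum_{A'\subseteq A}(-1-x)^{|A\setminus A'|}\,h(G_{A'})\\
&=\sum_{\tau:\,S(\tau)\subseteq A}(-1)^{|A\setminus S(\tau)|}\,x^{|A|-\ex(\tau)}(1-x)^{\ex(\tau)}.
\end{split}
\end{equation}
The first expression and the Dehn--Sommerville equations give
$x^{|A|}\ell_A(1/x)=\ell_A(x)$. M\"obius inversion gives
\begin{equation}\label{eq:inversion}
h(G)=\sum_{A\subseteq\sigma}(1+x)^{d-|A|}\ell_A .
\end{equation}

Fix $A$. Let $T=\{i:\pi_i\subseteq A\}$, let $p$ be the number of $i$ with
$|A\cap\pi_i|=1$, and let $q=|A\cap\{a\}|$. Thus $|A|=2|T|+p+q$. If
$S(\tau)\subseteq A$ then
\begin{equation}\label{eq:excess}
\begin{split}
\ex(\tau)&=|S(\tau)\cap\{a\}|-|\tau\cap\{a'\}|+\sum_{i=1}^r\big(|S(\tau)\cap\pi_i|-|\tau\cap V_i|\big)\\
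&\leq|T|+q ,
\end{split}
\end{equation}
because the $i$-th summand is $0$ if $\tau\cap V_i=\emptyset$ and is at most
$|A\cap\pi_i|-1$ otherwise. Call $\tau$ \emph{tight} for $A$ if equality holds,
and let $\xi_A=\sum_{\tau\text{ tight}}(-1)^{|A\setminus S(\tau)|}$.

By~\eqref{eq:local}, $\ell_A$ is divisible by $x^{|T|+p}$, and the coefficient
of that monomial is $\xi_A$. By symmetry $\deg\ell_A\leq|T|+q$. Hence $\ell_A=0$
if $p>q$, and $\ell_A=\xi_Ax^{|T|+p}(1+x)^{q-p}$ if $p\leq q$. Now
\eqref{eq:inversion} shows that
\begin{equation}\label{eq:gammaxi}
\gamma_k(G)=\sum_{A:\ p\leq q,\ |T|+p=k}\xi_A .
\end{equation}

Let $W_i=\{w\notin\sigma:\pi_i\subseteq S(w)\}$, and let $\cK_T$ be the set of
cliques consisting of one vertex from each $W_i$, $i\in T$. By
\eqref{eq:excess}, a clique with $S(\tau)\subseteq A$ is tight exactly when it
meets the following conditions. It avoids $a'$. It has at most one vertex in
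each $V_i$, and it has a vertex in $W_i$ for each $i\in T$. Finally,
$a\in S(\tau)$ if $q=1$.

For given $T$ there are two sets $A$ with $p=0$. Their tight cliques are the
$\tau\in\cK_T$ with $S(\tau)=A$. So together they contribute $|\cK_T|$ to
\eqref{eq:gammaxi}.

The remaining sets have $p=q=1$, that is, $A=\{v,a\}\cup\bigcup_{i\in T}\pi_i$
with $v\in\pi_j$ and $j\notin T$. For $\tau\in\cK_T$ put
\[
Z_v(\tau)=\{w\notin\sigma:\ v\in S(w)\subseteq\{v,a\},\ w\text{ is adjacent to all of }\tau\}.
\]
By Lemma~\ref{lem:basic}\ref{b:flip} there is a unique vertex $v'$ with
$S(v')=\{v\}$.

\begin{claim*}
The set $Z_v(\tau)$ is non-empty, and it contains $v'$ if $a\notin S(\tau)$.
\end{claim*}

Indeed, let $A'=S(\tau)\cup\{v\}$. Extend $\tau\cup\{v\}$ to a maximal clique of
$G_{A'}$ and apply Lemma~\ref{lem:basic}\ref{b:flip} to $v$. We get a vertex
$w\neq v$ of $G_{A'}$ which is adjacent to all of $\tau$ but not to $v$. Then
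$w\notin\sigma$ and $v\in S(w)\subseteq A'\cap(\pi_j\cup\{a\})$, which proves
the claim.

If $a\in S(\tau)$, the tight cliques containing $\tau$ are $\tau$ itself, with
sign $-1$, and $\tau\cup\{w\}$ for $w\in Z_v(\tau)$, with sign $+1$. If
$a\notin S(\tau)$, they are $\tau\cup\{w\}$ for $w\in Z_v(\tau)\setminus\{v'\}$,
with sign $+1$. By the claim,
\[
\xi_A=\sum_{\tau\in\cK_T}\big(|Z_v(\tau)|-1\big),
\]
and all summands are non-negative.

Order $V(G)$ linearly. Let $\cK$ consist of all $\tau\in\cK_T$, for all
$T\subseteq\{1,\ldots,r\}$, and of all sets $\tau\cup\{w\}$ such that
$\tau\in\cK_T$ and $w$ is an element of $Z_v(\tau)$ other than the least one,
for some $v\in\pi_j$ with $j\notin T$. No set is listed twice, because
$S(w)\cap\rho=\{v\}$ identifies both $w$ and $v$. So by~\eqref{eq:gammaxi} the
family $\cK$ has $\gamma_k(G)$ members of cardinality $k$. It is closed under
taking subsets, since $\tau'\subseteq\tau$ implies
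$Z_v(\tau')\supseteq Z_v(\tau)$. The sets $V_1,\ldots,V_r$ give a proper
coloring.
\end{proof}

\section{Analysis of almost extremal graphs}\label{sec:almost}

In this section $G$ is $d$-Eulerian with $n\geq d^C$ vertices, and
$\epsilon=L^{-1/4}$. We write $\Os(z)$ for a quantity of absolute value at most
$d^{c}z$, where $c$ is an absolute constant independent of $C$. Only finitely
many such constants occur. We choose $C$ last, so that every term
$\Os(\epsilon)$ is as small as required.

The first lemma does not assume that $G$ has many cliques.

\begin{lem}\label{lem:estimates}
For $1\leq j\leq k\leq r$ we have $e_k\leq2B_k$ and
\begin{align}
y_k&\leq y_j+\Os(1/L),\label{eq:mono}\\
e_k&=\gamma_k+(2d-3k+3)\gamma_{k-1}+\Os(B_k/L^2)=\gamma_k+\Os(B_k/L),\label{eq:ek}\\
e_{r+1}&\leq(2d-3r)L^r+\Os(L^{r-1}),\label{eq:top}\\
t_k&=B_k-2d\tbinom{r-1}{k-1}L^{k-1}+\Os(B_k/L^2).\label{eq:tk}
\end{align}
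In particular $\delta_k=1-y_k+\Os(1/L)$.
\end{lem}

\begin{proof}
Let $R=\max_{k\leq r}y_k$. Since $2dr/L\leq\frac13$, induction on $k$ in
\eqref{eq:egamma} gives $|\gamma_k|\leq2RB_k$ for $k\leq r$. Then
\eqref{eq:egamma} for $k=r+1$ gives $e_{r+1}=\Os(RL^r)$.

Suppose $y_{j+1}>y_j$ for some $1\leq j<r$. By~\eqref{eq:ratio} and
Lemma~\ref{lem:MM} we have $L>u_j\geq\cdots\geq u_r$, and so $y_j\leq y_r$. As
$L-u_r=a_r/r$,
\[
y_{j+1}-y_j\leq y_r\frac{j(L-u_r)}{L}\leq\frac{y_ra_r}{L}=\frac{(r+1)e_{r+1}}{L^{r+1}}=\Os(R/L).
\]
Thus $R\leq1+\Os(R/L)$, which gives $R\leq2$ and~\eqref{eq:mono}.

Now~\eqref{eq:ek} follows from~\eqref{eq:egamma} and $|\gamma_i|\leq4B_i$. In the
same way $e_{r+1}=(2d-3r)\gamma_r+\Os(L^{r-1})$. This implies~\eqref{eq:top},
because $\gamma_r\leq L^r+\Os(L^{r-1})$ by~\eqref{eq:mono} and~\eqref{eq:ek}.
Finally, $t_k$ is the $k$-th elementary symmetric polynomial in numbers
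$L+z_1,\ldots,L+z_r$ with $\sum z_i=-2d$ and $|z_i|\leq6$. Expanding it in powers
of $L$ gives~\eqref{eq:tk}.
\end{proof}

\begin{defn}
The graph $G$ is \emph{almost extremal} if it satisfies~\eqref{eq:almost} for
some $2\leq k\leq r$.
\end{defn}

For the rest of the section $G$ is almost extremal and $k$ is such an index.
Given a partition $V(G)=V_0\sqcup V_1\sqcup\cdots\sqcup V_r$, we refer to
$V_1,\ldots,V_r$ as the \emph{parts}. An \emph{inner edge} is an edge inside a
part, and a \emph{missing pair} is a non-adjacent pair of vertices from two
different parts. Let $I$ and $\mu$ be the numbers of inner edges and of missing
pairs.

\begin{lem}\label{lem:partition}
We have $y_j=1+\Os(1/L)$ for all $j\leq r$. Moreover, there is a partition of
$V(G)$ such that
\begin{enumerate}[label=(\alph*)]
\item $|V_0|=\Os(1/\epsilon)$ and $|V_i|=(1+\Os(\epsilon^2))L$ for $1\leq i\leq r$,
\item $I+\mu=\Os(L)$,
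\item each vertex lies in at most $\epsilon L$ inner edges and missing pairs.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:almost} and Lemma~\ref{lem:estimates},
$y_2\geq y_k-\Os(1/L)\geq1-\Os(1/L)$. So~\eqref{eq:ratio} gives
$u_1\leq L+\Os(1)$, and by Lemma~\ref{lem:MM} the same bound holds for all
$u_j$. The first assertion now follows from~\eqref{eq:ratio}
and~\eqref{eq:mono}. Together with~\eqref{eq:top} it gives $a_r=\Os(1)$, so
$u_r\geq L-\Os(1)$.

Let $Q$ be a uniformly random $r$-clique. By Lemma~\ref{lem:MM} the expectation
of $b(Q)$ is $\Os(1)$. The expectation of
$\sum_{q\in Q}e_2(\lk(Q\setminus\{q\}))$ is
\[
\frac1{e_r}\sum_{|\tau|=r-1}|\lk(\tau)|\,e_2(\lk(\tau))\leq n\binom{r+1}2\frac{e_{r+1}}{e_r}=\Os(L).
\]
By Markov's inequality we can fix $Q=\{q_1,\ldots,q_r\}$ for which these two
quantities are $\Os(1)$ and $\Os(L)$, respectively.

All but $b(Q)$ vertices lie in some $\lk(Q\setminus\{q_i\})$. Put each of them
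in a class $U_i$ with such an index $i$, and put the others in $U_1$. The number
$I'$ of edges inside the classes is $\Os(L)$. If $\mu'$ is the number of
non-adjacent pairs between the classes, then
\[
e_2=B_2-\frac12\sum_i(|U_i|-L)^2+I'-\mu' .
\]
Since $e_2\geq B_2-\Os(L)$, we get $\mu'=\Os(L)$ and $|U_i|=L+\Os(\sqrt L)$. Let
$V_0$ consist of the vertices lying in more than $\epsilon L$ of these $I'+\mu'$
pairs, and let $V_i=U_i\setminus V_0$.
\end{proof}

Fix such a partition. Now choose $q_i\in V_i$, $1\leq i\leq r$, uniformly and
independently. The set $Q=\{q_1,\ldots,q_r\}$ is a clique with probability
$1-\Os(1/L)$, as $\mu=\Os(L)$. For $v\in V_0$ let $\nu(v)$ be the number of
non-neighbors of $v$ in $Q$. Put
\[
H=\sum_{v\in V_0}\PP(\nu(v)=0),\qquad\Lambda=\frac{\mu}{L}+\sum_{v\in V_0}\PP(\nu(v)\geq2).
\]
The next lemma bounds these quantities by absolute constants. Its proof is a
count of cliques just above the Tur\'an density, in the spirit of Lov\'asz and
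Simonovits~\cite{LS}.

\begin{lem}\label{lem:second}
We have $H\leq2+\Os(\epsilon)$ and $\Lambda\leq\frac1{200}+\Os(\epsilon)$.
\end{lem}

\begin{proof}
An inner edge extends greedily, by one vertex from each other part, to at least
$(1-\Os(\epsilon))L^{r-1}$ cliques of size $r+1$. A vertex $v\in V_0$ extends,
by one vertex from each part, to at least $(\PP(\nu(v)=0)-\Os(\epsilon^2))L^r$
such cliques. All these cliques are distinct, so~\eqref{eq:top} gives
\begin{equation}\label{eq:budget}
I/L+H\leq2d-3r+\Os(\epsilon).
\end{equation}
If $Q$ is a clique then $|\lk(Q)|\geq2(d-r)$ by
Lemma~\ref{lem:basic}\ref{b:flip}. Each vertex of $\lk(Q)$ either forms an inner
edge with some $q_i$, or lies in $V_0$ and has $\nu=0$. Taking expectations,
\[
2I/L+H\geq2(d-r)-\Os(\epsilon).
\]
Subtracting this from twice~\eqref{eq:budget} yields
$H\leq2(d-2r)+\Os(\epsilon)\leq2+\Os(\epsilon)$.

Next we bound $e_k$ from above, up to errors of size $\Os(\epsilon B_k/L)$. We
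divide the $k$-cliques into four classes.

(1) \emph{No vertex in $V_0$ and no inner edge.} By Maclaurin's inequality, the
number of $k$-sets with vertices in $k$ different parts is at most
\[
\binom rk\Big(L-\frac{|V_0|}r\Big)^k=B_k-|V_0|\binom{r-1}{k-1}L^{k-1}+\Os(\epsilon B_k/L).
\]
Each missing pair extends greedily to at least
$(1-\Os(\epsilon))\binom{r-2}{k-2}L^{k-2}$ such sets in which it is the only
missing pair. These sets are not cliques, so we subtract them.

(2) \emph{No vertex in $V_0$ and exactly one inner edge.} There are at most
$(1+\Os(\epsilon))I\binom{r-1}{k-2}L^{k-2}$ of these.

(3) \emph{Exactly one vertex $v\in V_0$ and no inner edge.} For each $v$ there
are at most $(1+\Os(\epsilon^2))L^{k-1}\,\mathbb E\binom{r-\nu(v)}{k-1}$ of
these.

(4) \emph{All others.} Such a clique contains two vertices of $V_0$, or a vertex
of $V_0$ and an inner edge, or two inner edges. With $e_j=0$ for $j<0$, their
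number is at most
\[
|V_0|^2e_{k-2}+(|V_0|+2\epsilon L)Ie_{k-3}+I^2e_{k-4}=\Os(\epsilon B_k/L).
\]

The difference $\binom{r-\nu}{k-1}-\binom{r-1}{k-1}$ equals $\binom{r-1}{k-2}$
for $\nu=0$, vanishes for $\nu=1$, and is at most $-\binom{r-2}{k-2}$ for
$\nu\geq2$. Adding up the four classes, we obtain
\begin{equation}\label{eq:upper}
e_k\leq B_k+L^{k-1}\left[\binom{r-1}{k-2}\Big(\frac IL+H\Big)-\binom{r-2}{k-2}\Lambda\right]+\Os(\epsilon B_k/L).
\end{equation}

On the other hand, $\gamma_{k-1}=(1+\Os(1/L))B_{k-1}$ by
Lemma~\ref{lem:partition} and~\eqref{eq:ek}. Using~\eqref{eq:ek}, \eqref{eq:tk}
and the identity
\[
(2d-3k+3)\binom r{k-1}-2d\binom{r-1}{k-1}=(2d-3r)\binom{r-1}{k-2},
\]
we find
\[
e_k=(\gamma_k-t_k)+B_k+(2d-3r)\binom{r-1}{k-2}L^{k-1}+\Os(B_k/L^2).
\]
Comparison with~\eqref{eq:upper} and~\eqref{eq:budget} gives
\[
\binom{r-2}{k-2}L^{k-1}\Lambda\leq t_k-\gamma_k+\Os(\epsilon B_k/L).
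\]
Since $B_k/L\leq r^2\binom{r-2}{k-2}L^{k-1}$, the bound on $\Lambda$ follows
from~\eqref{eq:almost}.
\end{proof}

\begin{lem}\label{lem:matchings}
Each part $V_i$ contains a matching $N_i$ with at least $|V_i|/10$ edges.
\end{lem}

\begin{proof}
We begin with a conditional statement.

\begin{claim*}
Suppose a clique $\tau$ consists of two vertices from each part other than
$V_i$. Then the vertices of $\lk(\tau)$ in $V_i$ span a matching with at least
$|V_i|/10$ edges.
\end{claim*}

Indeed, $\lk(\tau)$ contains all but at most $2r\epsilon L$ vertices of $V_i$,
and at most $|V_0|+r\epsilon L$ other vertices. It is $2$- or $3$-Eulerian. By
Lemma~\ref{lem:basic}\ref{b:small} its independent sets have size at most
$(\frac34+\Os(\epsilon))|V_i|$. A maximal matching on its vertices in $V_i$
therefore has at least $(\frac18-\Os(\epsilon))|V_i|$ edges. This proves the
claim.

It suffices to find such a clique $\tau$ for one index $i$. The claim then gives
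a clique with two vertices in every part, after which it applies to every $i$.

By Lemma~\ref{lem:second} and Markov's inequality, $Q$ has four or more common
neighbors in $V_0$ with probability at most $\frac12+\Os(\epsilon)$. So we can
fix $Q$ to be a clique with at most three common neighbors in $V_0$. By
Lemma~\ref{lem:basic}\ref{b:avoid}, applied to $\lk(Q)$, there is a $d$-clique
$\sigma\supseteq Q$ with $|\sigma\cap V_0|\leq1$.

Since $\Lambda<\frac14$, each vertex of $V_0$ is adjacent to at least half of
$V_j$ for all but at most one index $j\geq1$. Renumber the parts so that, for
the vertex of $\sigma\cap V_0$ if there is one, this holds for all $j\geq2$.
Suppose $\sigma\cap V_j=\{q_j\}$ for some $j\geq2$. Then
$\sigma\setminus\{q_j\}$ has at least $|V_j|/2-d\epsilon L>2$ common neighbors,
contrary to Lemma~\ref{lem:basic}\ref{b:flip}. So $\sigma$ has at least two
vertices in each of $V_2,\ldots,V_r$, as required.
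\end{proof}

\begin{lem}\label{lem:exists}
Every almost extremal graph has a splitting clique.
\end{lem}

\begin{proof}
Choose $\pi_i\in N_i$ uniformly and independently. A given vertex of $V_i$ lies
in $\pi_i$ with probability at most $10/|V_i|$. Call a vertex \emph{bad} if it
has non-neighbors in two different pairs $\pi_i$.

A bad vertex outside $V_0$ forms a missing pair with a vertex of some $\pi_j$.
The expected number of such vertices is at most
$20\mu/\min_{j\geq1}|V_j|\leq100\mu/L$.

Let $v\in V_0$. The events that $\pi_i$ contains a non-neighbor of $v$ are
independent. The probability of the $i$-th one is at most ten times the
proportion of non-neighbors of $v$ in $V_i$. Retain each event that occurs
independently with probability $\frac1{10}$. The number of retained events is
stochastically dominated by $\nu(v)$. Given that $v$ is bad, this number is at
least $2$ with probability at least $\frac1{100}$. Hence
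$\PP(v\text{ is bad})\leq100\,\PP(\nu(v)\geq2)$.

The expected number of bad vertices is therefore at most $100\Lambda$, which is
less than $1$ by Lemma~\ref{lem:second}. Fix a choice with no bad vertex. A
vertex of $\pi_i$ is its own non-neighbor, so it is adjacent to all vertices of
the other pairs. Thus $\pi_1\cup\cdots\cup\pi_r$ is a splitting clique.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

Theorem~\ref{thm:stability} follows at once from Lemmas~\ref{lem:exists},
\ref{lem:colored} and~\ref{lem:join}\ref{s:manifold}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose first that $G$ is almost extremal. By Lemma~\ref{lem:exists} it has a
splitting clique. The complex from Lemma~\ref{lem:colored} has $\gamma_1=n-2d$
vertices, so Theorem~\ref{thm:goodarzi} gives
$0\leq\delta_2\leq\cdots\leq\delta_r$. If some $\delta_k$ vanishes then so does
$\delta_2$, and $G\in\cJ(d,n)$ by Lemma~\ref{lem:join}\ref{s:equal}.

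Otherwise~\eqref{eq:almost} fails for all $2\leq k\leq r$. As $t_k\leq B_k$,
this gives $\delta_k\geq1/(100r^2L)>0$ for all these $k$. By
Lemma~\ref{lem:estimates}, for $j\leq k$ we have
$\delta_j\leq\delta_k+\Os(1/L)=\Os(\delta_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:vectors}]
Let $k=\ell+1$ and assume $c_\ell=1$. By~\eqref{eq:egamma},
\[
F(\J(d,n))-F(M)=\sum_{j=2}^k\lambda_jt_j\delta_j,\qquad\text{where }\lambda_j=\sum_{i=j}^kc_{i-1}w_{i,j}.
\]
Here $\lambda_k=1$ and $|\lambda_j|\leq(3d\|F\|)^{k-j}$. Also
$t_j\leq B_j\leq2(r/L)^{k-j}t_k$ by~\eqref{eq:tk}. After increasing $C$ if
necessary, Theorem~\ref{thm:graph} yields
\[
F(\J(d,n))-F(M)\geq\big(1-\Os(\|F\|/L)\big)t_k\delta_k\geq\tfrac12t_k\delta_k\geq0 .
\]
Equality forces $\delta_k=0$, so $M\in\cJ(d,n)$. Conversely, all members of
$\cJ(d,n)$ have the same face numbers.

Each quantity in Corollary~\ref{cor:vectors} is a non-negative combination of
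$\gamma_0,\ldots,\gamma_r$. The coefficient of $\gamma_2$ is positive in the
listed $f_i$ and $h_i$, and the coefficient of $\gamma_i$ in $g_i$ is $1$. So
the corollary also follows from Theorem~\ref{thm:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}]
Here $L\geq4$ is arbitrary and all implied constants are absolute. We first show
that
\begin{equation}\label{eq:approx}
y_k\leq(1+\eta)^k\quad\text{for }k\leq r,\qquad\text{where }\eta=O(L^{-1/2}\log L).
\end{equation}
For bounded $L$ this follows from $e_k\leq\binom nk\leq3^kB_k$. So let $L$ be
large and put $j=r+\lfloor r/\sqrt L\rfloor<d$.

We have $e_j=\sum_ih_i\binom{d-i}{d-j}$. For a homology sphere $h_i\geq0$
by~\cite{StanleyUBT}, and $h_i=h_{d-i}$. Therefore
\[
e_{j+1}\leq2\sum_{i\leq r}h_i\binom{d-i}{d-j-1}=2\sum_{i\leq r}h_i\binom{d-i}{d-j}\frac{d-j}{j-i+1}\leq\frac{2d\sqrt L}{r}\,e_j .
\]
As $d\leq\frac52r$, we get $a_j\leq13r\sqrt L$, and so $u_j\geq(1-\beta)L$ with
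$\beta=14/\sqrt L$. By Lemma~\ref{lem:MM} and~\eqref{eq:ratio},
$y_{i+1}/y_i\leq1+\beta r/(r-i)$ for $0\leq i<r$. These bounds increase with
$i$, so
\[
\log y_k\leq\frac kr\sum_{i=1}^r\log\Big(1+\frac{\beta r}i\Big)\leq k\int_0^1\log\Big(1+\frac\beta x\Big)\,dx=k\cdot O\Big(\beta\log\frac1\beta\Big).
\]
This proves~\eqref{eq:approx}.

For a suitable $C'$ the hypothesis on $n'$ implies $n'\geq(1+\eta)n+3d$. Then
for $k\leq r$
\[
h_k(M)\leq e_k\leq\binom rk\Big\lfloor\frac{n'-2d}r\Big\rfloor^k\leq\gamma_k(\J(d,n'))\leq h_k(\J(d,n')).
\]
The remaining $h_k$ are bounded by symmetry, and each $f_i$ is a non-negative
combination of the $h_k$.
\end{proof}

\section{Conjectures}\label{sec:conj}

The Eulerian hypothesis cannot be relaxed to that of a \emph{weak
pseudomanifold}, that is, a pure complex in which each face of codimension one
lies in two facets. Ruzsa and Szemer\'edi~\cite{RS} constructed graphs with $m$
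vertices and $m^{2-o(1)}$ edges in which each edge lies in exactly one triangle.
Delete the isolated vertices, and replace each remaining vertex by two
non-adjacent copies. The result is a flag weak $2$-pseudomanifold. For $r\geq3$,
the join of two such complexes and $r-3$ cycles of length $m$ is a flag weak
$(2r-1)$-pseudomanifold with $n\leq(r+1)m$ vertices and $m^{r+1-o(1)}$ facets.
Since $\J(2r,n)$ has at most $(n/r)^r$ facets, the answer to
\cite[Problem 17(i)]{AH} is negative for $r\geq3$ and $i=2r-1$.

The restriction on $n$, on the other hand, should be unnecessary. The following
statement of the flag upper bound conjecture, see~\cite{AH,LN,NP}, remains open.

\begin{conjecture}\label{conj:full}
Every flag homology $(d-1)$-sphere $M$ with $n$ vertices satisfies
$\gamma_k(M)\leq\gamma_k(\J(d,n))$ for all $k$.
\end{conjecture}

By Corollary~\ref{cor:vectors}, a counterexample would have fewer than $d^C$
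vertices. The constant $C$ can be computed from the proof, and we have not tried
to optimize it. Section~\ref{sec:split} proves Conjecture~\ref{conj:full}
whenever $M$ has a splitting clique, since an $r$-colorable complex on $n-2d$
vertices has at most $t_k$ faces of cardinality $k$. Theorem~\ref{thm:alln}
suggests a natural next step: to prove the exact bounds on the $f$-vector as soon
as $n/d$ exceeds an absolute constant.

\end{document}
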